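\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ARXIV}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[A Pairing Argument for Passive Scalars]{A Pairing Argument for the Dissipation Rate of Passive Scalars in White-in-Time Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stacy proved lower bounds, uniform in the diffusivity, for the Lyapunov exponent of a passive scalar on the two-dimensional torus stirred by finitely many white-in-time Fourier modes. We give a short proof of this theorem for every forcing set and every initial condition. We add up the energies of the modes obtained from a base mode by adding a subset of the forcing set, counted with multiplicity. In each forced direction these modes come in adjacent pairs, and the stochastic flux inside a pair cancels. The Cauchy--Schwarz inequality then shows that the logarithm of the sum is a submartingale up to a linear term. The argument needs no matrix inequalities, stopping times or classification of accessible modes.

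\smallskip
\noindent\textbf{Keywords:} passive scalar, transport noise, Lyapunov exponent.

\medskip
\noindent\textbf{2020 MSC: 35Q35, 37H15, 60H15, 76F25.}
\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the advection--diffusion equation
\begin{equation}\label{eq:spde}
d\theta_t=\kappa\Delta\theta_t\,dt+\sum_{k\in I}\sigma_k e^{ik\cdot x}\,k^\perp\cdot\nabla\theta_t\circ dW^k_t
\end{equation}
on $\T^2=\R^2/2\pi\Z^2$, in the Stratonovich sense, with diffusivity $\kappa\in(0,1]$ and $k^\perp=(k_2,-k_1)$. The forcing set $I=-I\subset\Z^2\setminus\{0\}$ is finite and nonempty, and the amplitudes $\sigma_k=-\sigma_{-k}$ are real and nonzero. The complex Brownian motions satisfy $W^{-k}=\overline{W^k}$ and $[W^k,W^\ell]_t=t\mathbf 1_{k=-\ell}$, and $(\cF_t)$ is their completed filtration. The initial condition $\theta_0$ belongs to the space $L^2_0(\T^2)$ of real $L^2$ functions with mean zero.

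We give $\T^2$ total mass one, so that the $L^2$ norm is $\|\theta\|^2=\sum_n|\hat\theta(n)|^2$. By the standard variational theory \cite[Theorems 4.2.4 and 4.2.5]{LR}, equation \eqref{eq:spde} has a unique adapted solution in $C([0,\infty);L^2_0)\cap L^2_{\mathrm{loc}}([0,\infty);H^1)$. Because the velocity is divergence-free, almost surely
\begin{equation}\label{eq:energy}
\|\theta_t\|^2+2\kappa\int_0^t\|\nabla\theta_s\|^2\,ds=\|\theta_0\|^2\qquad\text{for all }t\ge0\,.
\end{equation}
The rate at which energy is lost is measured by the Lyapunov exponent
\begin{equation}\label{eq:lambda}
\lambda_\kappa(\theta_0)\coloneqq\lim_{t\to\infty}\frac1t\ln\|\theta_t\|\in[-\infty,0]\,.
\end{equation}

Batchelor's theory \cite{Batchelor} predicts that a chaotic flow carries the scalar to frequencies of order $\kappa^{-1/2}$; rigorous results on the resulting spectrum can be found in \cite{BBPSspectrum,CR}. In view of \eqref{eq:energy}, one then expects $-\lambda_\kappa$ to be of order one as $\kappa\to0$. Negative upper bounds on $\lambda_\kappa$ that do not depend on $\kappa$ were obtained in \cite{BBPS} for stochastic Navier--Stokes velocities and in \cite{GY} for white-in-time velocities. In the other direction, Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} bounded $-\lambda_\kappa$ by a negative power of $\kappa$ in the Navier--Stokes setting.

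The first uniform lower bound is due to Chemnitz and Chemnitz \cite{CC}. They treated $I=\{\pm(1,0),\pm(0,1)\}$ by computing the It\^o differential of the logarithm of the energy in the four lowest modes. Stacy \cite{Stacy} replaced these four modes by a set built from subset sums of $I$, proved a matrix inequality for the projection onto that set, and arrived at the following general result.

\begin{theorem}[{\cite[Theorem 1.1]{Stacy}}]\label{thm:main}
There is a constant $C>0$, determined by $I$ and $(\sigma_k)$, such that the following holds almost surely for each $\kappa\in(0,1]$ and each nonzero $\theta_0\in L^2_0(\T^2)$.
\begin{enumerate}
\item If two vectors of $I$ are nonparallel, then $\lambda_\kappa(\theta_0)\ge-C$.
\item Otherwise write $\operatorname{Span}_\Z(I)=q\Z$ with $q\in\Z^2\setminus\{0\}$. Then, simultaneously for all $n$ with $\hat\theta_0(n)\ne0$,
\[
\lambda_\kappa(\theta_0)\ge
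\begin{cases}
-C(q^\perp\cdot n)^2&\text{if }q^\perp\cdot n\ne0\,,\\
-\kappa|n|^2&\text{if }q^\perp\cdot n=0\,.
\end{cases}
\]
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. We keep the logarithm of a low-mode energy from \cite{CC}. From \cite{Stacy} we take the subset sums, the observation that interactions among the chosen modes cancel, and the use of quadratic variation to pass from a mode to its neighbors. Three changes shorten the argument.

The main one is to sum over the \emph{subsets} of $I$ instead of projecting onto the set of their sums. Each mode is then counted with its multiplicity, and for every $k\in I$ the map $A\mapsto A\cup\{k\}$ splits the sum exactly into pairs of modes that differ by $k$. The key inequality becomes a cancellation of two terms followed by Cauchy--Schwarz. This replaces \cite[Lemmas 2.2 and 2.3]{Stacy}: there is no boundary to describe, no noise matrix to decompose, and no use of the symmetry $n\mapsto-n$.

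Next, we apply It\^o's formula to a regularized logarithm and conclude by conditioning. This removes the hitting-time estimate, the Dambis--Dubins--Schwarz argument and the restart by the Markov property that are used in \cite{Stacy}.

Finally, the resulting bound applies to any mode that is not identically zero in time. Such modes spread along lines, path by path, and at most two lines lead to a low frequency. This takes the place of the probabilistic induction and the classification of components in \cite[Lemmas 3.1 and 3.2]{Stacy}.

\begin{remark}
A different shortcut, through a skew-symmetric noise matrix, is given in \cite[Remark 2.5]{Stacy}. As explained there, it needs $\theta_0$ to have Fourier mass on $\operatorname{Span}_\Z(I)$, so it yields Theorem~\ref{thm:main} in full only when $I$ generates $\Z^2$. The proof below has no such restriction.
\end{remark}

Section~\ref{sec:key} contains the pairing argument, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from it. Appendix~\ref{sec:limit} checks the known fact that the limit \eqref{eq:lambda} exists, which is needed only to write $\lim$ in place of $\limsup$.

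\section{Key Estimate}\label{sec:key}
Fix $\kappa\in(0,1]$ and $\theta_0\ne0$, and write $v_n(t)\coloneqq\hat\theta_t(n)$ for $n\in\Z^2$. Call the mode $n$ \emph{active} if $v_n(t)\ne0$ for some $t\ge0$. This is a property of the sample path. The mode $0$ is never active. We will show that a single active mode limits the rate of dissipation.

\begin{lemma}\label{lem:key}
There is a constant $C_0>0$, determined by $I$ and $(\sigma_k)$, such that almost surely
\[
\lambda_\kappa(\theta_0)\ge-C_0|m|^2\qquad\text{for every active mode }m\,.
\]
\end{lemma}

Put $b_k(n)\coloneqq\sigma_k\,k^\perp\cdot n$. These real numbers satisfy
\begin{equation}\label{eq:b}
b_k(n+k)=b_k(n)=b_{-k}(n)\,,
\end{equation}
and the It\^o form of \eqref{eq:spde} in Fourier variables is
\begin{equation}\label{eq:v}
dv_n=-a_nv_n\,dt+i\sum_{k\in I}b_k(n)v_{n-k}\,dW^k\,,\qquad
a_n\coloneqq\kappa|n|^2+\frac12\sum_{k\in I}b_k(n)^2\,.
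\end{equation}
In particular,
\begin{equation}\label{eq:qv}
d[v_n,\overline{v_n}]=g_n\,dt\,,\qquad g_n\coloneqq\sum_{k\in I}b_k(n)^2|v_{n-k}|^2\,.
\end{equation}
Define the flux from $n-k$ to $n$ by $J_k(n)\coloneqq i\,b_k(n)\,\overline{v_n}\,v_{n-k}$. The product rule gives
\begin{equation}\label{eq:flux}
d|v_n|^2=\big(g_n-2a_n|v_n|^2\big)\,dt+\sum_{k\in I}\big(J_k(n)-J_k(n+k)\big)\,dW^k\,.
\end{equation}
Here the terms $-J_k(n+k)$ come from $v_n\,d\overline{v_n}$, after substituting $-k$ for $k$ and using \eqref{eq:b}.

Now fix $m\in\Z^2\setminus\{0\}$. For each subset $A\subset I$ let $m_A\coloneqq m+\sum_{k\in A}k$, and set
\[
F_t\coloneqq\sum_{A\subset I}|v_{m_A}(t)|^2\,,\qquad K\coloneqq\max_{A\subset I}a_{m_A}\,.
\]
Different subsets may give the same mode, and all $2^{|I|}$ terms are kept.

\begin{lemma}\label{lem:sub}
For every $\eps>0$, the process $\ln(F_t+\eps)+2Kt$ is a submartingale.
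\end{lemma}

\begin{proof}
Summing \eqref{eq:flux} over the modes $m_A$, we get
\[
dF=(G-D)\,dt+\sum_{k\in I}H_k\,dW^k\,,\qquad H_k\coloneqq\sum_{A}\big(J_k(m_A)-J_k(m_A+k)\big)\,,
\]
where $G\coloneqq\sum_Ag_{m_A}\ge0$ and $D\coloneqq2\sum_Aa_{m_A}|v_{m_A}|^2\le2KF$.

Fix $k\in I$ and pair each $A\not\ni k$ with $A\cup\{k\}$. The term $-J_k(m_A+k)$ of the first set cancels the term $J_k(m_{A\cup\{k\}})$ of the second, so
\[
H_k=\sum_{A\not\ni k}J_k(m_A)-\sum_{A\ni k}J_k(m_A+k)\,.
\]
Each subset $A$ now contributes just one term. Its modulus is $|v_{m_A}|\,|b_k(m_A)v_{m_A-k}|$ if $k\notin A$, and $|v_{m_A}|\,|b_k(m_A)v_{m_A+k}|$ if $k\in A$. Applying Cauchy--Schwarz in $A$, summing over $k$ and using $b_{-k}=b_k$, we find
\begin{equation}\label{eq:cs}
\sum_{k\in I}|H_k|^2\le F\sum_A\sum_{k\in I}b_k(m_A)^2\big(|v_{m_A-k}|^2+|v_{m_A+k}|^2\big)=2FG\,.
\end{equation}
Since $F$ is real, $d[F,F]=d[F,\overline F]=\sum_k|H_k|^2\,dt$. By It\^o's formula, the drift of $\ln(F+\eps)$ is therefore
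\[
\frac{G-D}{F+\eps}-\frac{\sum_k|H_k|^2}{2(F+\eps)^2}
\ \ge\ \frac{G}{F+\eps}\Big(1-\frac{F}{F+\eps}\Big)-\frac{2KF}{F+\eps}
\ \ge\ -2K\,.
\]
All coefficients are bounded because $|v_n|\le\|\theta_0\|$, so the stochastic integral is a true martingale.
\end{proof}

\begin{remark}
Without the pairing, each mode would contribute two terms to $H_k$, and \eqref{eq:cs} would have the constant $4$. The constant $2$ is exactly what allows the gain $G$ to absorb the It\^o correction. No comparison between $F$ and the neighboring modes is then required.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
As $\kappa\le1$ and $|m|\ge1$, we have $K\le C_0|m|^2$ with
\[
C_0\coloneqq\Big(1+\frac12\sum_{k\in I}\sigma_k^2|k|^2\Big)\Big(1+\sum_{k\in I}|k|\Big)^2.
\]
After rescaling $\theta_0$, we may assume by \eqref{eq:energy} that $F_t\le2^{|I|}\|\theta_t\|^2\le1$. Then
\[
X_t\coloneqq-\tfrac12\ln F_t\in[0,\infty]\,,\qquad
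\Lambda\coloneqq\liminf_{j\to\infty}\frac{X_j}{j}\ge-\lambda_\kappa(\theta_0)\,,
\]
where $j$ runs through the integers. Letting $\eps\downarrow0$ in Lemma~\ref{lem:sub} gives, by monotone convergence,
\begin{equation}\label{eq:cond}
\E[X_t\mid\cF_s]\le X_s+K(t-s)\qquad\text{for }0\le s\le t\,.
\end{equation}

Fix a rational $r\ge0$. The statements in this paragraph hold almost surely on the event $\{F_r>0\}$. By \eqref{eq:cond}, $X_s$ is finite for every integer $s\ge r$. For each such $s$, divide \eqref{eq:cond} by $t$ and apply the conditional Fatou lemma to obtain $\E[\Lambda\mid\cF_s]\le K$. L\'evy's upward theorem now yields
\[
\Lambda\wedge(K+1)=\lim_{s\to\infty}\E\big[\Lambda\wedge(K+1)\,\big|\,\cF_s\big]\le K\,.
\]
Hence $\lambda_\kappa(\theta_0)\ge-\Lambda\ge-K$.

If $m$ is active, then by continuity $F_r\ge|v_m(r)|^2>0$ for some rational $r\ge0$. There are only countably many pairs $(m,r)$, so the lemma follows.
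\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof}
It remains to find an active mode of small norm. For this we use that activity spreads along lines.

\begin{lemma}\label{lem:spread}
Almost surely, whenever $n$ is active and $k\in I$ satisfies $k^\perp\cdot n\ne0$, every mode in $n+k\Z$ is active.
\end{lemma}

\begin{proof}
Let $k^\perp\cdot n\ne0$. Almost surely on the event that $v_{n+k}$ vanishes identically, so does its quadratic variation. By \eqref{eq:qv}, the continuous function $g_{n+k}\ge b_k(n)^2|v_n|^2$ then vanishes as well, and $n$ is not active. Thus, off a single null set, activity passes from $n$ to $n+k$ for all such pairs $(n,k)$. Iterate with $k$ and $-k$, noting that $k^\perp\cdot n$ does not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\coloneqq\max_{k\in I}|k|$ and $C\coloneqq4R^2C_0$. Fix a sample path on which \eqref{eq:v} and the conclusions of Lemmas~\ref{lem:key} and~\ref{lem:spread} hold. Take any $n$ with $\hat\theta_0(n)\ne0$. This mode is nonzero and active.

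(1) Let $k,\ell\in I$ be nonparallel, and write $n=\alpha k+\beta\ell$ with $\alpha,\beta\in\R$. Exchanging $k$ and $\ell$ if necessary, assume $\beta\ne0$. By Lemma~\ref{lem:spread}, a mode stays active when one of its two coordinates is shifted by an integer, provided the other coordinate is nonzero. Shift first $\alpha$ and then $\beta$ into $(0,1]$. This produces an active mode $m$ with $|m|\le2R$, and Lemma~\ref{lem:key} gives $\lambda_\kappa(\theta_0)\ge-C$.

(2) Here $\operatorname{Span}_\Z(I)$ is a nontrivial discrete subgroup of a line, so it equals $q\Z$ for some $q$ with $1\le|q|\le R$. Each $k\in I$ is a nonzero multiple of $q$.

If $q^\perp\cdot n=0$, all the $b_k(n)$ vanish. Then \eqref{eq:v} gives $\|\theta_t\|\ge|v_n(t)|=e^{-\kappa|n|^2t}|v_n(0)|$, so $\lambda_\kappa(\theta_0)\ge-\kappa|n|^2$.

If $q^\perp\cdot n\ne0$, then $k^\perp\cdot n'\ne0$ for all $k\in I$ and $n'\in n+q\Z$. Since $I$ generates $q\Z$, Lemma~\ref{lem:spread} shows that all of $n+q\Z$ is active. Choose $m\in n+q\Z$ with $|q\cdot m|\le|q|^2/2$. As $q^\perp\cdot m=q^\perp\cdot n$ is a nonzero integer,
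\[
|m|\le\frac{|q|}2+\frac{|q^\perp\cdot n|}{|q|}\le2R\,|q^\perp\cdot n|\,.
\]
Lemma~\ref{lem:key} now gives $\lambda_\kappa(\theta_0)\ge-C(q^\perp\cdot n)^2$.
\end{proof}

\appendix
\section{Existence of the Limit}\label{sec:limit}
As in \cite{CC,Stacy}, the limit \eqref{eq:lambda} is supplied by Ruelle's multiplicative ergodic theorem \cite[Corollary 2.2]{Ruelle}. We need only the following special case. If $T_1,T_2,\dots$ are independent, identically distributed compact operators of norm at most one on a separable real Hilbert space, then almost surely $j^{-1}\ln\|T_j\cdots T_1f\|$ converges in $[-\infty,0]$ for every vector $f$. Compactness of the solution operator is also proved in \cite[Appendix B]{CC}; we read it off from \eqref{eq:energy}.

\begin{lemma}
For $\kappa>0$ and $\theta_0\in L^2_0(\T^2)\setminus\{0\}$, the quantity $t^{-1}\ln\|\theta_t\|$ converges almost surely in $[-\infty,0]$.
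\end{lemma}

\begin{proof}
Solve \eqref{eq:spde} for all data in a countable dense $\mathbb Q$-linear subspace of $L^2_0(\T^2)$. By \eqref{eq:energy}, almost surely the solution maps extend to linear contractions $\Phi_t$ of $L^2_0(\T^2)$, which depend measurably on the noise. Let $P_N$ be the projection onto the modes $|n|\le N$. Again by \eqref{eq:energy},
\[
\|\Phi_1f\|^2\le\int_0^1\|\Phi_tf\|^2\,dt\le\int_0^1\|P_N\Phi_tf\|^2\,dt+\frac{\|f\|^2}{2\kappa N^2}\,,
\]
first on the dense subspace and then for all $f$. Along a sequence $f_j$ tending weakly to zero, the last integral tends to zero by dominated convergence, because $P_N$ has finite rank. Since $N$ is arbitrary, $\|\Phi_1f_j\|\to0$. Thus $\Phi_1$ is compact.

Let $T_j$ be the copy of $\Phi_1$ driven by the increments of the noise on $[j-1,j]$. These operators are independent and identically distributed, and uniqueness gives $\theta_j=T_j\cdots T_1\theta_0$ almost surely. Ruelle's theorem yields convergence along the integers, and the monotonicity of $\|\theta_t\|$ extends it to real times.
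\end{proof}

\end{document}
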